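\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\Hom}{\underline{\mathrm{Hom}}}
\newcommand{\RHom}{\mathbf{R}\underline{\mathrm{Hom}}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}

\title{Relative Calabi-Yau completions via the bar complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yeung proved that the deformed relative Calabi-Yau completion of a dg functor between smooth dg categories carries a relative Calabi-Yau structure, which is exact if the deformation parameter is. We give a short proof over any commutative ring. It treats the absolute, relative, deformed and undeformed cases at once. The structure is obtained by dividing a negative cyclic cycle by the periodicity variable. It is non-degenerate because, among the rotations of a word with one marked letter, exactly one begins with that letter and exactly one ends with it.
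\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{Kel11}, Keller attached to a smooth dg category $\cC$ and a class $\eta\in HH_{n-2}(\cC)$ the deformed $n$-Calabi-Yau completion $\Pi_n(\cC,\eta)$. This is the tensor category of the shifted dual bimodule $\cC^![n-1]$, with differential twisted by $\eta$. Ginzburg dg algebras and derived preprojective algebras are of this form. Yeung \cite{Yeu16} showed that $\Pi_n(\cC,\eta)$ can fail to be Calabi-Yau, and that it is Calabi-Yau once $\eta$ lifts to negative cyclic homology. He also extended the construction and the result to dg functors, using the relative Calabi-Yau structures of Brav and Dyckerhoff \cite{BD19}. We give a simpler proof of his theorem.

\begin{thm}[= Theorem \ref{main}]\label{intro}
Let $k$ be a commutative ring, let $F:\cA\to\cB$ be a dg functor between smooth $k$-flat small dg categories, and let $\widetilde\eta\in HN_{n-2}(\cB,\cA)$ have Hochschild class $\eta$. Then the completion
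\[
\Pi_{n-1}(\cA,\eta_{\cA})\longrightarrow\Pi_n(\cB,\cA,\eta)
\]
carries a relative $n$-Calabi-Yau structure. This structure is exact if $\widetilde\eta$ comes from $HC_{n-3}(\cB,\cA)$.
\end{thm}

This is \cite[Theorem 7.1]{Yeu16}. For empty $\cA$ it is the absolute statement, \cite[Theorems 1.1 and 6.1]{Yeu16}.

We know of three earlier arguments. Keller \cite{Kel18} treats the absolute undeformed case. He computes the cyclic homology of a tensor category and applies Connes' operator to a Casimir element. Yeung treats the general case. He passes to cofibrant dg categories and works in the small model for negative cyclic homology developed in \cite{Yeu22}. His proof of exactness uses a form of the Feigin--Tsygan theorem that assumes $\mathbb{Q}\subset k$. Bozec, Calaque and Scherotzke \cite[\S5]{BCS} simplified Yeung's original proof for finitely cellular dg categories and extended it to smooth ones. They put Calabi-Yau structures on a cospan associated with a dg functor and on functors associated with negative cyclic classes, and then apply the composition theorem for Calabi-Yau cospans of \cite{BD19}.

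The proof given here needs only the normalized Hochschild complex and basic facts about dg modules. It uses no small model, no replacement of the dg categories and no composition theorem, and it does not start from the absolute or the undeformed case.

We describe it first for $\Pi=\Pi_n(\cC,\eta)$. Let $M$ be the bimodule that generates $\Pi$ over $\cC$. The Casimir element $\theta$ is a sum of Hochschild chains $m[a_1|\cdots|a_p]$ with $m\in M$ and $a_i\in\cC$, and in $\Pi$ it satisfies $b\theta=\eta$. Hence we can form
\begin{equation}\label{intro_class}
\widetilde\omega=u^{-1}\bigl((b+uB)\theta-\widetilde\eta\bigr).
\end{equation}
This is a negative cyclic cycle. It vanishes in periodic cyclic homology if $\widetilde\eta$ does, and that is the exactness statement.

For non-degeneracy we use the five lemma, as Yeung does. The bimodule $\Pi$ is an extension of two bimodules, induced from $\cC$ and from $M[1]$, and one must show that the map $\Pi^![n]\to\Pi$ is triangular. Yeung reports that this is hard to see with the usual Connes operator, and he introduces the small model for that reason. Our main observation is that it becomes immediate once bar words are cut in two. The chain $B(m[a_1|\cdots|a_p])$ is the sum of the rotations of $[m|a_1|\cdots|a_p]$. Among all cuts of all rotations, exactly one has left piece $[m]$ and exactly one has right piece $[m]$. These two terms give $\theta$ and its transpose, and so the two squares in the five lemma commute strictly (Lemma \ref{key}).

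All these formulas are strictly natural. They therefore apply to bimodules over a dg functor $F$. For a suitable duality on such bimodules, the relative completion is the tensor construction on $F^![n-1]$, and the relative Calabi-Yau condition on a functor $G$ reads $G^![n]\cong G$. The argument just described is then also the proof in the relative case.

Several ingredients are borrowed. The use of the Casimir element and of the two-term resolution of a tensor category follows \cite{Kel11,Kel18,Yeu16}. When expanded, \eqref{intro_class} is the bar complex counterpart of Yeung's cycle, and Lemma \ref{dual} for $Y=F$ is proved by a different argument in \cite[\S7]{Yeu16}. Bimodules over a morphism go back to Gerstenhaber and Schack \cite{GS83}, and the duality on them is modelled on Ranicki's algebraic Poincar\'e pairs \cite{Ran80}. For Poincar\'e duality between relative Hochschild cohomology and homology, see \cite{BR23,She26}. No result of these papers is assumed below.

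\section{Bimodules over a functor and their duals}

The ground ring $k$ is any commutative ring, and dg categories are small. Differentials have degree $-1$, the shift is written $sX=X[1]$, and signs follow the Koszul rule. A \emph{pre-map} is a homogeneous map of modules that need not commute with the differentials. Pre-maps form the complex $\Hom$.

Call a dg module \emph{flat} if tensoring with it preserves quasi-isomorphisms, and \emph{h-injective} if $\Hom$ into it does. We use the following standard facts about modules over a dg category $\cE$ (see \cite{Kel94,Kel06}).
\begin{itemize}
\item[(a)] Cofibrant and h-injective resolutions exist. A cofibrant module is a retract of a union $0=X_0\subset X_1\subset\cdots$ whose subquotients are sums of shifted representable modules.
\item[(b)] Cofibrant modules are flat. So is a union $0=X_0\subset X_1\subset\cdots$ of graded-split inclusions with flat subquotients. Flat modules compute derived tensor products.
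\item[(c)] The functor $Q\mapsto Q^!=\RHom(Q,\cE)$ is a duality between perfect left and perfect right modules. For perfect $Q$, contraction is an isomorphism $N\otimes^{\bL}_{\cE}Q\to\RHom(Q^!,N)$.
\end{itemize}
A sequence $U\to W\to V$ of chain maps is \emph{homotopy exact} if the composite is zero and the total complex is acyclic. Such a sequence has a natural long exact homology sequence.

A dg category $\cC$ is \emph{$k$-flat} if its morphism complexes are flat over $k$. Its bimodules are the left, or equivalently right, modules over $\cC^e=\cC\otimes\cC^{\op}$, and we put $X^\vee=\Hom_{\cC^e}(X,\cC^e)$. A $k$-flat $\cC$ is \emph{smooth} if the bimodule $\cC$ is perfect.

Let $F:\cA\to\cB$ be a dg functor between $k$-flat dg categories. For an $\cA$-bimodule $X$, put $F_!X=\cB\otimes_{\cA}X\otimes_{\cA}\cB$. We omit restriction along $F$ from the notation.

\begin{defn}
An \emph{$F$-bimodule} $X=(X_{\cA}\to X_{\cB})$ consists of an $\cA$-bimodule, a $\cB$-bimodule, and a chain map of $\cA$-bimodules between them. We call $X$ \emph{flat} or \emph{perfect} if both components are. The \emph{diagonal} $F$-bimodule $(\cA\to\cB)$ is denoted by $F$. For two $F$-bimodules, put
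\[
X\boxtimes Y=\cone\,[\,X_{\cA}\otimes_{\cA^e}Y_{\cA}\to X_{\cB}\otimes_{\cB^e}Y_{\cB}\,],
\]
and let $\tau:X\boxtimes Y\to Y\boxtimes X$ exchange the factors.
\end{defn}

For empty $\cA$ we recover $\cB$-bimodules and $\otimes_{\cB^e}$. In general, $F$-bimodules are the right modules over the triangular dg category
\[
\cE=\begin{pmatrix}\cA^e&\cB^e\\0&\cB^e\end{pmatrix}.
\]
We write $\Hom_F$ for their morphism complexes and $\cD(F)$ for their derived category. The representable modules are $(h\to F_!h)$ and $(0\to h')$, where $h$ and $h'$ are representable over $\cA^e$ and $\cB^e$. By (a), a cofibrant $X$ therefore has cofibrant components, and $F_!X_{\cA}\to X_{\cB}$ is injective with cofibrant cokernel.

\begin{rem}\label{cones}
Suppose a homogeneous operator $g$ is defined on the $\cA$- and $\cB$-components and commutes with the maps between them. It then acts on cones by $g(sx,y)=((-1)^{|g|}s\,gx,\,gy)$. This rule respects sums, composites and commutators with the differential. So an identity between such operators holds on cones as soon as it holds on each component.
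\end{rem}

Define the \emph{dual} of an $F$-bimodule $Y$ by
\begin{equation}\label{dual_formula}
Y^\vee=\bigl(\,Y_{\cA}^\vee[-1]\longrightarrow\cone[F_!Y_{\cA}\to Y_{\cB}]^\vee\,\bigr).
\end{equation}
The arrow is $Y_{\cA}^\vee[-1]\to(F_!Y_{\cA})^\vee[-1]$ followed by the inclusion. The derived dual $Y^!$ is the dual of a resolution of $Y$ with cofibrant components.

\begin{lem}\label{dual}
If $Y$ is perfect, then so is $Y^!$, and contraction is an isomorphism $N\boxtimes^{\bL}Y\to\RHom_F(Y^!,N)$, natural in $N$.
\end{lem}

\begin{proof}
We may assume that $Y$ has cofibrant components. The first claim follows from \eqref{dual_formula} and (c). The left $\cE$-module
\[
Q=\cone\,[\,\cE\otimes_{\cA^e}Y_{\cA}\to\cE\otimes_{\cB^e}Y_{\cB}\,]
\]
is cofibrant and perfect, and $N\otimes_{\cE}Q=N\boxtimes Y$. The $\cE$-duals of its two terms are $(Y_{\cA}^\vee\to(F_!Y_{\cA})^\vee)$ and $(0\to Y_{\cB}^\vee)$, so $\Hom(Q,\cE)=Y^\vee$. Now apply (c) to $Q$.
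\end{proof}

We write $c^\#:Y^![r]\to N$ for the morphism in $\cD(F)$ that corresponds to a class $c\in H_r(N\boxtimes^{\bL}Y)$. Naturality says that
\begin{equation}\label{natural}
((\varphi\boxtimes1)c)^\#=\varphi\circ c^\#.
\end{equation}

\begin{defn}\label{nondeg}
A class $c\in H_r(X\boxtimes^{\bL}Y)$ is \emph{non-degenerate} if
\[
c_*:\RHom_F(X,N)[r]\longrightarrow N\boxtimes^{\bL}Y,\qquad\varphi\longmapsto(\varphi\boxtimes1)c,
\]
is an isomorphism for every $N$. Taking $\cA$ empty defines the same notion for ordinary bimodules.
\end{defn}

For perfect $Y$, the Yoneda lemma and \eqref{natural} show that $c$ is non-degenerate if and only if $c^\#$ is invertible.

A class $c$ as above determines three classes in tensor products of ordinary bimodules:
\begin{align*}
c^{(1)}&\in H_{r-1}(X_{\cA}\otimes^{\bL}_{\cA^e}Y_{\cA}),\\
c^{(2)}&\in H_r(X_{\cB}\otimes^{\bL}_{\cB^e}\cone[\bL F_!Y_{\cA}\to Y_{\cB}]),\\
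c^{(3)}&\in H_r(\cone[\bL F_!X_{\cA}\to X_{\cB}]\otimes^{\bL}_{\cB^e}Y_{\cB}).
\end{align*}
The first is the $\cA$-component of $c$. The other two are obtained from $c$ by applying $X_{\cA}\to X_{\cB}$, respectively $Y_{\cA}\to Y_{\cB}$, in that component.

Let $\iota:F\to G$ be a commutative square of dg functors between $k$-flat dg categories. Restriction $\iota^*$ from $G$-bimodules to $F$-bimodules has a left adjoint $\iota_!$, computed on components. There is a canonical map $j:X\boxtimes Y\to\iota_!X\boxtimes\iota_!Y$.

\begin{lem}\label{formal}
Let $X$ and $Y$ be perfect, and let $c\in H_r(X\boxtimes^{\bL}Y)$.
\begin{enumerate}
\item The class $c$ is non-degenerate if and only if $c^{(1)}$, $c^{(2)}$ and $c^{(3)}$ are.
\item If $c$ is non-degenerate, then so is $\tau c$.
\item If $c$ is non-degenerate, then so is $jc\in H_r(\bL\iota_!X\boxtimes^{\bL}\bL\iota_!Y)$.
\end{enumerate}
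\end{lem}

\begin{proof}
Take $X$ and $Y$ cofibrant.

(1) For three kinds of $N$, the source and target of $c_*$ are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
N&\Hom_F(X,N)&N\boxtimes Y\\\hline
(L\to0)&\Hom_{\cA^e}(X_{\cA},L)&(L\otimes_{\cA^e}Y_{\cA})[1]\\
(L\xrightarrow{\id}L)&\Hom_{\cB^e}(X_{\cB},L)&L\otimes_{\cB^e}\cone[F_!Y_{\cA}\to Y_{\cB}]\\
(0\to L)&\Hom_{\cB^e}(X_{\cB}/F_!X_{\cA},L)&L\otimes_{\cB^e}Y_{\cB}
\end{array}
\]
Here $X_{\cB}/F_!X_{\cA}$ is a cofibrant model of $\cone[F_!X_{\cA}\to X_{\cB}]$. In the $i$-th row, $c_*$ is the map $c^{(i)}_*$. This proves ``only if''. The converse holds because every $N$ is an extension of $(N_{\cA}\to0)$ by $(0\to N_{\cB})$.

(2) For ordinary bimodules, $(\tau c)^\#$ is the dual of $c^\#$ up to shift, so the claim follows from (c). The general case follows from (1), since the three classes of $\tau c$ are $\tau c^{(1)}$, $\tau c^{(3)}$ and $\tau c^{(2)}$.

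(3) The module $\iota_!X$ is cofibrant. We have $\Hom_G(\iota_!X,N)=\Hom_F(X,\iota^*N)$ and $N\boxtimes\iota_!Y=\iota^*N\boxtimes Y$, and these identify $(jc)_*$ with $c_*$.
\end{proof}

\section{Calabi-Yau structures}

Let $\cC$ be $k$-flat, and let $\varepsilon:R_{\cC}\to\cC$ be its normalized bar resolution. As a bimodule, $R_{\cC}$ is generated by the words $[a_1|\cdots|a_p]=sa_1\otimes\cdots\otimes sa_p$ of composable morphisms, with $p\ge0$. A word containing an identity morphism is zero. Our signs are the usual ones, for which
\begin{equation}\label{bar}
\begin{split}
d[x]&=x[\,]-[\,]x-[dx],\\
d[x|y]&=x[y]-(-1)^{|x|}\bigl([xy]-[x]y\bigr)+(\text{words of length }2).
\end{split}
\end{equation}
The bimodule $R_{\cC}$ is flat by (b). Indeed, each subquotient of its length filtration is a direct summand of the unnormalized one \cite[\S8.3]{Wei94}, which is flat because $\cC$ is $k$-flat.

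The normalized Hochschild complex is $C(\cC)=\cC\otimes_{\cC^e}R_{\cC}$, with differential $b$. Connes' operator on it is
\[
B(a_0[a_1|\cdots|a_p])=\sum_{i=0}^p\pm[a_i|\cdots|a_p|a_0|\cdots|a_{i-1}],
\]
where $\pm$ is the Koszul sign of the rotation of $sa_0,\dots,sa_p$ (cf.\ \cite[\S2.1]{Lod98}). The standard coproduct $R_{\cC}\to R_{\cC}\otimes_{\cC}R_{\cC}$, which cuts a word in two, induces the chain map
\begin{gather*}
\Delta:C(\cC)\longrightarrow R_{\cC}\otimes_{\cC^e}R_{\cC},\\
\Delta(a_0[a_1|\cdots|a_p])=\sum_{i=0}^pa_0[a_1|\cdots|a_i]\otimes[a_{i+1}|\cdots|a_p].
\end{gather*}
Since $(\varepsilon\otimes1)\Delta=\id$, a cycle and its image under $\Delta$ represent the same class in $\cC\otimes^{\bL}_{\cC^e}\cC$.

For $F:\cA\to\cB$ as before, $R_F=(R_{\cA}\to R_{\cB})$ is a flat resolution of the diagonal $F$-bimodule. The relative Hochschild complex is
\[
C(F)=\cone[C(\cA)\to C(\cB)]=F\boxtimes R_F.
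\]
By Remark \ref{cones} it inherits $B$ and $\Delta:C(F)\to R_F\boxtimes R_F$. Let $u$ have degree $-2$. The complexes
\[
CN=C(F)[[u]],\qquad CP=CN[u^{-1}],\qquad CC=CP/uCN,
\]
with differential $b+uB$, compute $HN(F)$, $HP(F)$ and $HC(F)$. These groups are also written $HN(\cB,\cA)$, and so on. The short exact sequence that defines $CC$ gives the exact sequence
\begin{equation}\label{periodic}
HC_{r-1}(F)\xrightarrow{\ B\ }HN_r(F)\longrightarrow HP_r(F).
\end{equation}
A class in $HN_r(F)$ is \emph{exact} if it lies in the image of $B$.

\begin{defn}[\cite{BD19}, in the form of \cite{Yeu16}]\label{CY}
Let $\cA$ and $\cB$ be smooth, and put $K=\cone[\bL F_!\cA\to\cB]$. Let $\widetilde\omega\in HN_n(F)$ have Hochschild class $\omega\in H_n(F\boxtimes^{\bL}F)$. Then $\widetilde\omega$ is a \emph{relative $n$-Calabi-Yau structure} on $F$ if the morphisms
\[
\cA^![n-1]\to\cA,\qquad\cB^![n]\to K,\qquad K^![n]\to\cB
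\]
given by contraction with $\omega^{(1)}$, $\omega^{(2)}$ and $\omega^{(3)}$ are invertible. For empty $\cA$, this is an $n$-Calabi-Yau structure on $\cB$.
\end{defn}

The definition in \cite[\S4]{Yeu16} also lists the morphism $(\bL F_!\cA)^![n-1]\to\bL F_!\cA$. It is the image of the first morphism under $\bL F_!$, so it adds no condition. By Lemma \ref{formal}(1) and (2), \emph{$\widetilde\omega$ is a relative Calabi-Yau structure if and only if $\omega$ is non-degenerate in the sense of Definition \ref{nondeg}.}

\section{Calabi-Yau completions}

We begin with two statements about arbitrary tensor extensions. Let $\cC$ be $k$-flat, let $M$ be a cofibrant $\cC$-bimodule, and let $\delta:M\to\cC$ be a closed pre-map of degree $-1$. Let
\[
\Pi=T_{\cC}(M,\delta)=\cC\oplus M\oplus(M\otimes_{\cC}M)\oplus\cdots,
\]
with the differential that extends that of $\cC$ and sends $m\in M$ to $d_Mm+\delta m$. Write $\iota:\cC\to\Pi$ for the inclusion.

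Let $\partial:\Pi\to\iota_!M=\Pi\otimes_{\cC}M\otimes_{\cC}\Pi$ be the derivation with $\partial(\cC)=0$ and $\partial m=1\otimes m\otimes1$. Consider the sequence of $\Pi$-bimodules
\begin{equation}\label{sequence}
\iota_!R_{\cC}\xrightarrow{\ \gamma\ }R_\Pi\xrightarrow{\ \rho\ }\iota_!(sM).
\end{equation}
Here $\gamma$ is induced by $\iota$, while $\rho[x]=s\partial x$ and $\rho$ kills all words of length other than $1$. In particular $\rho\gamma=0$.

\begin{prop}\label{resolution}
The dg category $\Pi$ is $k$-flat, and \eqref{sequence} is a homotopy exact sequence of flat bimodules. If $\cC$ is smooth and $M$ is perfect, then $\Pi$ is smooth.
\end{prop}

\begin{proof}
Since $\cC$ is $k$-flat, representable bimodules are flat over $\cC$ on each side. By (a) and (b), the same holds for $M$, hence for its tensor powers, and hence for $\Pi$, which is filtered by tensor length. It follows that $\Pi$ is $k$-flat, and that $\iota_!\varepsilon:\iota_!R_{\cC}\to\Pi\otimes_{\cC}\Pi$ is a quasi-isomorphism. Induction preserves flatness, so all terms of \eqref{sequence} are flat.

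Let $\alpha$ be the bimodule map with $\alpha(1\otimes m\otimes1)=m\otimes1-1\otimes m$ in
\[
0\longrightarrow\iota_!M\xrightarrow{\ \alpha\ }\Pi\otimes_{\cC}\Pi\longrightarrow\Pi\longrightarrow0.
\]
It is a chain map because $\delta m\otimes1=1\otimes\delta m$. The sequence is exact: in tensor length $r$ it is $M^{\otimes_{\cC}r}$ tensored with a split exact sequence $0\to k^r\to k^{r+1}\to k\to0$. We have $\alpha\partial x=x\otimes1-1\otimes x$, since both sides are derivations that agree on $\cC$ and $M$. As $\alpha$ is injective, $\partial$ is a chain map.

Define $q:R_\Pi\to\cone(\alpha)$ by $q[\,]=1\otimes1$, $q[x]=s\partial x$, and $q=0$ on longer words. By \eqref{bar}, the formula for $\alpha\partial$ and the Leibniz rule for $\partial$, this is a chain map. It commutes with the augmentations to $\Pi$, so it is a quasi-isomorphism. The maps $\iota_!\varepsilon$, $q$ and $\id$ form a termwise quasi-isomorphism from \eqref{sequence} to the short exact sequence
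\[
\Pi\otimes_{\cC}\Pi\longrightarrow\cone(\alpha)\longrightarrow\iota_!(sM).
\]
Thus $\rho$ is a chain map and \eqref{sequence} is homotopy exact. If $\cC$ and $M$ are perfect, then so are the outer terms of \eqref{sequence}, and hence the middle one.
\end{proof}

Let $I:C(\cC)\to C(\Pi)$ be induced by $\iota$. For $m\in M$ and a word $w=[a_1|\cdots|a_p]$ in $\cC$, define
\begin{align*}
J&:M\otimes_{\cC^e}R_{\cC}\to C(\Pi),&J(m\otimes w)&=m[a_1|\cdots|a_p],\\
\sigma&:M\otimes_{\cC^e}R_{\cC}\to\iota_!(sM)\otimes_{\Pi^e}\iota_!R_{\cC},&\sigma(m\otimes w)&=sm\otimes w.
\end{align*}
Thus $\sigma=j(s\otimes1)$ is closed of degree $1$. The next lemma is the main computation.

\begin{lem}\label{key}
The following identities hold.
\begin{enumerate}
\item $bJ-Jd=I(\delta\otimes1)$.
\item $(\rho\otimes1)\Delta I=0$ and $(1\otimes\rho)\Delta I=0$.
\item $(\rho\otimes1)\Delta BJ=(1\otimes\gamma)\sigma$ and $(1\otimes\rho)\Delta BJ=(\gamma\otimes1)\tau\sigma$.
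\end{enumerate}
\end{lem}

\begin{proof}
The map $J$ is induced by the inclusion $M\to\Pi$, a pre-map of $\cC$-bimodules whose differential is $\iota\delta$. This gives (1). Part (2) holds because $\rho$ kills every word in $\cC$.

For (3), note that $\Delta BJ(m\otimes w)$ is a signed sum over all ways to rotate $[m|a_1|\cdots|a_p]$ and then cut it in two. The map $\rho$ kills every resulting piece except $[m]$, which it sends to $sm$. The only term with left piece $[m]$ is
\[
[m]\otimes[a_1|\cdots|a_p],
\]
and the only term with right piece $[m]$ is
\[
(-1)^{|sm||w|}\,[a_1|\cdots|a_p]\otimes[m].
\]
These give $sm\otimes w$ and $\tau(sm\otimes w)$, respectively.
\end{proof}

Now let $F:\cA\to\cB$ be a dg functor between $k$-flat dg categories. Let $M$ be an $F$-bimodule with cofibrant components, and let $\delta:M\to F$ be a closed pre-map of degree $-1$. The construction above, applied to both components, gives a dg functor
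\[
G=T_F(M,\delta):T_{\cA}(M_{\cA},\delta_{\cA})\longrightarrow T_{\cB}(M_{\cB},\delta_{\cB})
\]
and a commutative square $\iota:F\to G$. The operators $\gamma,\rho,I,J,\sigma,\Delta,B$ are strictly natural in $(\cC,M,\delta)$. By Remark \ref{cones}, \emph{Proposition \ref{resolution} and Lemma \ref{key} therefore hold with $F$, $G$, $\boxtimes$ in place of $\cC$, $\Pi$, $\otimes$.}

\begin{defn}\label{completion}
Let $\cA$ and $\cB$ be smooth, and let $\eta\in HH_{n-2}(F)$. Choose an $F$-bimodule $M$ with cofibrant components, an isomorphism $e:F^![n-1]\to M$ in $\cD(F)$, and a closed pre-map $\delta:M\to F$ of degree $-1$ with $\delta\circ e=\eta^\#$. Such a $\delta$ exists whenever $M$ is cofibrant. The dg functor $T_F(M,\delta)$ is the \emph{deformed relative $n$-Calabi-Yau completion}, written
\[
\Pi_{n-1}(\cA,\eta_{\cA})\longrightarrow\Pi_n(\cB,\cA,\eta),\qquad\text{where }\eta_{\cA}=\eta^{(1)}.
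\]
\end{defn}

\begin{rem}
This is Yeung's construction. By \eqref{dual_formula}, the two generating bimodules are
\[
M_{\cA}\cong\cA^![n-2],\qquad M_{\cB}\cong\cone[\cB^!\to(\bL F_!\cA)^!][n-2],
\]
as in \cite[\S5]{Yeu16}. To specify the functor, \cite[\S7]{Yeu16} takes a resolution $\cS=(\cS(\cA)\to\cS(\cB))$ of $F$ with cofibrant components, and a cofibrant resolution $P=(P_{\cA}[-1]\to P_{\cB/\cA})$ of what we call $\cS^\vee$. There $M=P[n-1]$, and $\delta$ is contraction with a cycle of $F\boxtimes\cS$ that represents $\eta$. This is one of the choices allowed above; a different sign convention for $\delta$ is absorbed by the sign of $e$. We prove the theorem for every choice, so we need not compare different choices.
\end{rem}

\section{Main theorem: the absolute and relative cases}

\begin{thm}\label{main}
Let $F:\cA\to\cB$ be a dg functor between smooth $k$-flat dg categories, with $\cA$ possibly empty. Let $\widetilde\eta\in HN_{n-2}(F)$ have Hochschild class $\eta$, and let $G=T_F(M,\delta)$ be as in Definition \ref{completion}. Then the source and target of $G$ are smooth and $k$-flat, and $G$ carries a relative $n$-Calabi-Yau structure $\widetilde\omega$. If $\widetilde\eta$ is exact, then so is $\widetilde\omega$.
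\end{thm}

\begin{proof}
The bimodule $M$ is perfect by Lemma \ref{dual}, so the first claim follows from Proposition \ref{resolution}.

\emph{The class.} By Lemma \ref{dual}, there is a cycle $\theta\in M\boxtimes R_F$ of degree $n-1$ with $\theta^\#=e$. This is the Casimir element. It is non-degenerate because $e$ is invertible, and $(\delta\boxtimes1)\theta$ represents $\eta$ by \eqref{natural}.

Represent $\widetilde\eta$ by a cycle $\eta_0+\eta_1u+\cdots$, denoted by the same letter. Then $\eta_0-(\delta\boxtimes1)\theta=bh$ for some $h\in C(F)$. After subtracting $(b+uB)h$ from $\widetilde\eta$, we may assume that $\eta_0=(\delta\boxtimes1)\theta$. Lemma \ref{key}(1) now gives $bJ\theta=I\eta_0$. So the cycle $(b+uB)J\theta-I\widetilde\eta$ has no constant term, and we define $\widetilde\omega\in C(G)[[u]]$ by
\begin{equation}\label{omega}
u\,\widetilde\omega=(b+uB)J\theta-I\widetilde\eta.
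\end{equation}
Since multiplication by $u$ is injective, $\widetilde\omega$ is a cycle of degree $n$. Its constant term is
\[
\omega=BJ\theta-I\eta_1.
\]

\emph{Exactness.} By \eqref{omega}, we have $[\widetilde\omega]=-u^{-1}I[\widetilde\eta]$ in $HP_n(G)$. By \eqref{periodic}, a negative cyclic class is exact precisely when it vanishes in $HP$. Hence $\widetilde\omega$ is exact if $\widetilde\eta$ is.

\emph{Non-degeneracy.} Put $U=\iota_!R_F$ and $V=\iota_!(sM)$. These $G$-bimodules are flat and perfect. Consider the cycles of degree $n$
\[
c=\Delta\omega\in R_G\boxtimes R_G,\qquad t=\sigma\theta\in V\boxtimes U.
\]
The cycle $t$ is obtained from $\theta$ by a shift and by induction along $\iota$. So $t$ and $\tau t$ are non-degenerate, by Lemma \ref{formal}(3) and (2). Lemma \ref{key}(2) and (3) give
\begin{equation}\label{triangular}
(\rho\boxtimes1)c=(1\boxtimes\gamma)t,\qquad(1\boxtimes\rho)c=(\gamma\boxtimes1)\tau t.
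\end{equation}
Let $N$ be an h-injective $G$-bimodule, and consider the following diagram, whose vertical maps raise degrees by $n$.
\[
\begin{tikzcd}
\Hom_G(V,N)\ar[r,"\rho^*"]\ar[d,"t_*"]&\Hom_G(R_G,N)\ar[r,"\gamma^*"]\ar[d,"c_*"]&\Hom_G(U,N)\ar[d,"(\tau t)_*"]\\
N\boxtimes U\ar[r,"1\boxtimes\gamma"]&N\boxtimes R_G\ar[r,"1\boxtimes\rho"]&N\boxtimes V
\end{tikzcd}
\]
It commutes strictly. Indeed, for pre-maps $\varphi:V\to N$ and $\psi:R_G\to N$, the identities \eqref{triangular} give
\[
(\varphi\rho\boxtimes1)c=(1\boxtimes\gamma)(\varphi\boxtimes1)t,\qquad
(1\boxtimes\rho)(\psi\boxtimes1)c=(\psi\gamma\boxtimes1)\tau t.
\]
Since $N$ is h-injective and $U$, $R_G$, $V$ are flat, all six complexes compute the derived functors. Both rows are therefore homotopy exact, by Proposition \ref{resolution}. The outer vertical maps are quasi-isomorphisms because $t$ and $\tau t$ are non-degenerate. By the five lemma, so is $c_*$.

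Every object of $\cD(G)$ has an h-injective representative, so $[c]=[\omega]$ is non-degenerate. As noted after Definition \ref{CY}, this means that $\widetilde\omega$ is a relative $n$-Calabi-Yau structure on $G$.
\end{proof}

\end{document}
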